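\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}

\usepackage{dsfont}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[2]{|#1\rangle\!\langle #2|}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hmin}{H_{\min}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
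\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Optimal decoupling bounds for unitary approximate two-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random unitary on a system $A$ of dimension $d$, followed by a sufficiently noisy channel, removes the correlations between $A$ and a reference system. Szehr, Dupuis, Tomamichel and Renner showed that the unitary may be drawn from a $\delta$-approximate two-design, at the price of a factor $\sqrt{1+4\delta d^4}$ in the error. We determine the true price. For systems of qubits, we find the worst-case decoupling error up to a universal constant, as a function of $\delta$, $d$ and the two conditional min-entropies involved. The factor above improves to $\sqrt{1+3\delta d^2}$ for channels and to $\sqrt{1+3\delta d^3}$ for general completely positive maps, and both exponents are optimal. If one only requires that the error vanish, then $\delta=O(d^{-3/2})$ is enough for every channel, and no asymptotically larger $\delta$ is. The corresponding threshold is $d^{-5/2}$ for completely positive maps, $d^{-5/4}$ for designs closed under inversion, and $d^{-1}$ for the partial trace or for designs with relative error. None of the bounds depends on the dimension of the reference system or of the output.
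\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Suppose that a quantum system $A$ is correlated with a reference $R$ to which we have no access. To \emph{decouple} the two is to process $A$ in such a way that the output and $R$ end up close to a product state. This task underlies state merging~\cite{HOW}, the fully quantum Slepian--Wolf protocol~\cite{ADHW} and the Hayden--Preskill model of black hole evaporation~\cite{HP}.

In the standard setting, a random unitary $U$ acts on the $A$ part of a state $\rho_{AR}$ and is followed by a completely positive map $\cT_{A\to B}$ with Choi-Jamio\l{}kowski state $\omega_{A'B}$. Throughout the paper we write $d=d_A$ and
\begin{gather}
e(U):=\big\|\cT(U\rho_{AR}U^\dagger)-\omega_B\otimes\rho_R\big\|_1,\nonumber\\
a:=2^{-\Hmin(A|R)_\rho},\qquad b:=2^{-\Hmin(A'|B)_\omega},\qquad \mu:=ab.\label{abmu}
\end{gather}
The decoupling theorem~\cite{Dupuis,DBWR} says that $\E\,e(U)\le\sqrt\mu$ if $U$ is drawn from the Haar measure or from an exact two-design. Random circuits and other physical models usually give only approximate two-designs~\cite{HL}. For a design with error $\delta$ in diamond norm, Szehr, Dupuis, Tomamichel and Renner~\cite{SDTR} proved
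\begin{align}
\E\,e(U)\le\sqrt{1+4\delta d^4}\;\sqrt{\mu}.\label{old}
\end{align}

Later work showed that particular ensembles do better than \eqref{old} suggests. Brown and Fawzi~\cite{BF} obtained decoupling from random circuits with $O(n\log^2n)$ gates on $n$ qubits, by an analysis that avoids designs. Closest to our work, Nakata, Hirche, Morgan and Winter~\cite{NHMW} raised the question of whether the precision $\delta=O(d^{-4})$ is needed. They exhibited one $\Theta(d^{-2})$-approximate two-design, made of random diagonal unitaries, that attains the Haar bound up to a constant. Their proof relies on the special form of its second moments. In other directions, Nema and Sen~\cite{NS} derived concentration bounds from higher-order designs, and the bound for exact designs has been sharpened using R\'enyi and measured entropies~\cite{CDG,BCY,RT,SGG}. To our knowledge, \eqref{old} has remained the best bound that holds for all approximate two-designs, and it was not known how far it can be improved.

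We answer this question. For every channel and every $\delta$-approximate two-design we prove
\begin{align}
\E\,e(U)\le\Big(ab+3\,\delta\,d^{3/2}\sqrt a\,\min\{1,b\}\Big)^{1/2}.\label{new}
\end{align}
For qubit systems we also show that the right-hand side, whenever it is at most one, is the worst-case error up to a universal constant. This holds for every $\delta$ and all integer values of the two entropies between $-\log d$ and $\log d-2$.

It follows that \emph{every} $O(d^{-2})$-approximate two-design attains the Haar bound up to a constant, so the behaviour found in~\cite{NHMW} is universal. Less precision suffices if we only ask that the error tend to zero whenever $\mu$ does. The precision needed for this depends on the setting, as follows.
\begin{center}
\begin{tabular}{cllc}
\hline
Setting\quad & Map $\cT$ & Design & Threshold for $\delta$\\
\hline
(a) & completely positive, $\tr\omega\le1$\quad & diamond norm & $d^{-5/2}$\\
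(b) & channel & diamond norm & $d^{-3/2}$\\
(c) & channel & diamond norm, inverse-closed\quad & $d^{-5/4}$\\
(d) & partial trace & diamond norm & $d^{-1}$\\
(e) & completely positive, $\tr\omega\le1$ & relative error & $d^{-1}$\\
\hline
\end{tabular}
\end{center}
Each threshold is sharp. Setting (e) concerns the notion of design that shallow circuits are known to achieve with inverse-polynomial error~\cite{SHH}. That such designs can miss aspects of scrambling was emphasized in~\cite{SMLBH}, and the last row quantifies this for decoupling.

Our upper bounds start, as in~\cite{SDTR}, from a weighted 2-norm and the swap trick. We then trace out the reference \emph{before} invoking the design property. The effect of the approximation becomes a pairing between two operators on $A\otimes A$, one determined by the state and one by the map, and we bound each of them optimally. The lower bounds come from Haar unitaries that are conditioned to carry one hidden observable onto another.

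Section~\ref{prel} fixes notation. Section~\ref{upper} contains the upper bounds and a smoothed version, and Section~\ref{lower} proves their optimality. Section~\ref{phys} discusses the consequences for physical systems.

\section{Preliminaries}
\label{prel}
\subsection{Notation}

All spaces have finite dimension, $d\ge2$, and logarithms are binary. We write $\cS_=$ and $\cS_\le$ for the normalized and subnormalized states, $\pi$ for the completely mixed state and $\Phi$ for the maximally entangled state. Identity factors are often omitted. A \emph{channel} is a completely positive trace-preserving map. The Choi-Jamio\l{}kowski representation of $\cT$ is $\omega_{A'B}=(\cI\otimes\cT)(\Phi_{A'A})$, so that $\omega_B=\cT(\pi)$. We set
\begin{align*}
\kappa:=\|\cT^\dagger(\id)\|_\infty=d\,\|\omega_{A'}\|_\infty .
\end{align*}
Thus $\kappa=1$ for a channel, and $\kappa\le d$ whenever $\omega\in\cS_\le$.

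Schatten norms are denoted by $\|\cdot\|_p$. When a linear map is viewed as an operator between Hilbert-Schmidt spaces, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$ denote its operator and Hilbert-Schmidt norms. The eigenvalues of a positive map $\cR$ are bounded in modulus by $\|\cR(\id)\|_\infty$. The map $X\mapsto\tr[\alpha X]\beta$ has diamond norm $\|\alpha\|_\infty\|\beta\|_1$.

The swap operator $\cF$ satisfies $\tr[XY]=\tr[(X\otimes Y)\cF]$. It equals $\sum_iX_i\otimes X_i$ for any orthonormal Hermitian basis $\{X_i\}$. For $s=\pm1$, the projector $\Pi_s=(\id+s\cF)/2$ on $A\otimes A$ has rank $d_s=d(d+s)/2$.

We use two known facts. The first is the weighted H\"older inequality~\cite{Renner}, \cite[Lemma 3.6]{Dupuis}: for $\lambda>0$,
\begin{align}
\|X\|_1\le\sqrt{\tr\lambda}\;\|\lambda^{-1/4}X\lambda^{-1/4}\|_2.\label{hoelder}
\end{align}
The second is \cite[Lemma 1]{SDTR}: for Hermitian $\rho$ and $\omega$, and Haar-distributed $U$,
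\begin{align}
\E\,\|\cT(U\rho U^\dagger)-\omega_B\otimes\rho_R\|_2^2=\frac{d^2}{d^2-1}\,\|\rho-\pi\otimes\rho_R\|_2^2\,\|\omega-\pi\otimes\omega_B\|_2^2.\label{haar2}
\end{align}
If $\rho,\omega\ge0$, the right-hand side is at most $\tr\rho^2\,\tr\omega^2$ (see the proof of \cite[Theorem 2]{SDTR}).

\subsection{Smooth Entropies}

\begin{definition}[Min-entropy \cite{Renner,TCR10}]
For $\xi_{AE}\in\cS_\le$, the number $2^{-\Hmin(A|E)_\xi}$ is the least $\lambda$ such that $\xi\le\lambda\,\id\otimes\tau_E$ for some $\tau\in\cS_=$. For $\xi\in\cS_=$ and $0\le\eps<1$, the smooth min-entropy $\Hmin^\eps(A|E)_\xi$ is the largest value of $\Hmin(A|E)_{\hat\xi}$ over all $\hat\xi\in\cS_\le$ with fidelity $F(\xi,\hat\xi):=\|\sqrt\xi\sqrt{\hat\xi}\|_1\ge\sqrt{1-\eps^2}$.
\end{definition}
Any such $\hat\xi$ obeys $\|\xi-\hat\xi\|_1\le2\eps$~\cite{TCR10}. The asymptotic equipartition property~\cite{TCR09} gives $\liminf_{N}\frac1N\Hmin^\eps(A^N|E^N)_{\xi^{\otimes N}}\ge H(A|E)_\xi$ for $0<\eps<1$.

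Let $\sigma_E\ge0$ have support containing that of $\xi_E$. We restrict $E$ to the support of $\sigma$ and put
\begin{align*}
\tilde\xi:=\sigma^{-1/4}\xi\,\sigma^{-1/4},\qquad c(\xi|\sigma):=\tr\tilde\xi^2 .
\end{align*}
If $\xi\in\cS_\le$ and $\xi\le\lambda\,\id\otimes\tau$ with $\tau\in\cS_=$, then $c(\xi|\sigma)\le\lambda\tr[\tau\sigma^{-1/2}\xi_E\sigma^{-1/2}]$. This yields the known estimates (cf.~\cite{Renner,DFW})
\begin{align}
c(\xi|\tau)\le\lambda,\qquad c(\xi|\xi_E)\le\lambda.\label{coll}
\end{align}

\subsection{Approximate Two-Designs}

For a probability measure $\cD$ on the unitary group of $A$, let $\cG_\cD(X):=\E_\cD\,U^{\otimes2}XU^{\dagger\otimes2}$. The Haar measure gives $\cG_H(X)=\sum_s\tr[\Pi_sX]\,\Pi_s/d_s$. We write $\Delta:=\cG_\cD-\cG_H$.

\begin{definition}[Approximate two-design \cite{HL,BHH}]
The measure $\cD$ is a \emph{$\delta$-approximate two-design} if $\|\Delta\|_\diamond\le\delta$. It has \emph{relative error} $\delta$ if both maps $\delta\cG_H\pm\Delta$ are completely positive. It is \emph{inverse-closed} if $U$ and $U^\dagger$ have the same distribution.
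\end{definition}

Designs are taken to be finite in~\cite{SDTR}. This makes no difference: by Carath\'eodory's theorem, for given $\rho$ and $\cT$, any $\cD$ can be replaced by a finitely supported measure with the same $\cG_\cD$ and the same $\E\,e(U)$.

\section{Decoupling with $\delta$-approximate Unitary Two-Designs}
\label{upper}

Our main upper bound holds under the same hypotheses as \cite[Theorem 1]{SDTR}.

\begin{theorem}[Decoupling with approximate two-designs]\label{main}
Let $\rho_{AR}\in\cS_\le$, let $\cT_{A\to B}$ have Choi-Jamio\l{}kowski representation $\omega_{A'B}\in\cS_\le$, and let $\cD$ be a $\delta$-approximate two-design. In the notation of \eqref{abmu},
\begin{align}
\E_\cD\,e(U)^2\le ab+3\,\delta\,\kappa\,d^{3/2}\sqrt a\,\min\{1,b\}.\label{mainbound}
\end{align}
Moreover,
\begin{align}
\E_\cD\,e(U)\le\sqrt{1+3\delta\kappa d^2}\;\,2^{-\frac12(\Hmin(A'|B)_\omega+\Hmin(A|R)_\rho)}.\label{mult}
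\end{align}
\end{theorem}

\begin{remark}
Inequality \eqref{mult} replaces the term $4\delta d^4$ of \eqref{old} by $3\delta d^3$ in general and by $3\delta d^2$ for channels. Neither exponent can be lowered (Remark~\ref{multsharp}).
\end{remark}

\begin{theorem}[Sufficient precision]\label{five}
Let $\rho_{AR}\in\cS_=$. In each of the settings (a)--(e) of Section~\ref{intro},
\begin{align*}
\E_\cD\,e(U)^2\le2\mu+12\,\delta\,d^\gamma\sqrt\mu,
\end{align*}
where $\gamma=\frac52,\frac32,\frac54,1,1$, respectively.
\end{theorem}

The proofs occupy three subsections. Section~\ref{reduce} isolates the contribution of the design error, Section~\ref{norms} bounds the two operators that occur in it, and Section~\ref{proofs} combines these estimates. In Section~\ref{smooth} we pass to smooth entropies.

\subsection{Reduction to Two Copies of $A$}
\label{reduce}

Given $\xi_{AE}$ and $\sigma_E$, choose an eigenbasis $\{\ket x\}$ of $\sigma$, with eigenvalues $\sigma_x$. Write $\xi_{xy}=\bra x\xi\ket y$ for the blocks of $\xi$, which are operators on $A$. We define the Hermitian operator
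\begin{align*}
K(\xi|\sigma):=\sum_{x,y}\tilde\xi_{xy}\otimes\tilde\xi_{yx}=\sum_{x,y}\frac{\xi_{xy}\otimes\xi_{yx}}{\sqrt{\sigma_x\sigma_y}}
\end{align*}
on $A\otimes A$. Equivalently, $K(\xi|\sigma)$ is the partial trace of $(\tilde\xi\otimes\tilde\xi)\cF_E$ over both copies of $E$. For the map we choose $\sigma_B\in\cS_\le$ with support containing that of $\omega_B$, and put
\begin{align}
\tilde\cT(X):=\sigma^{-1/4}\cT(X)\sigma^{-1/4},\qquad N:=(\tilde\cT^\dagger)^{\otimes2}(\cF_B)=d^2K(\omega|\sigma)^{\mathsf T}.\label{defN}
\end{align}
The last equality follows from $\bra x\cT(X)\ket y=d\tr[X\omega_{xy}^{\mathsf T}]$.

\begin{lemma}\label{pairing}
Let $\rho_{AR}\in\cS_=$ and $K=K(\rho|\rho_R)$. There is a Hermitian operator $K'$ with $\|K'\|_p\le3\|K\|_p$ for all $p\in[1,\infty]$ such that, for every measure $\cD$,
\begin{align*}
\E_\cD\,e(U)^2\le a\,c(\omega|\sigma)+\tr[N\Delta(K')].
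\end{align*}
\end{lemma}
\begin{proof}
Let $Z=\rho_R^{-1/4}(\rho-\pi\otimes\rho_R)\rho_R^{-1/4}=\tilde\rho-\pi\otimes\rho_R^{1/2}$. We apply \eqref{hoelder} with $\lambda=\sigma_B\otimes\rho_R$ and then the swap trick:
\begin{align*}
\E_\cD\,e(U)^2\le\E_\cD\|\tilde\cT(UZU^\dagger)\|_2^2=\tr[N\cG_\cD(K_Z)],\qquad K_Z:=\sum_{x,y}Z_{xy}\otimes Z_{yx}.
\end{align*}
By \eqref{haar2} and \eqref{coll}, $\tr[N\cG_H(K_Z)]\le\tr\tilde\rho^2\tr\tilde\omega^2\le a\,c(\omega|\sigma)$. Since $\tr_R[\tilde\rho\,\rho_R^{1/2}]=\rho_A$, both marginals of $K$ equal $\rho_A$, and
\begin{align*}
K_Z=K'+\pi\otimes\pi,\qquad K':=K-\rho_A\otimes\pi-\pi\otimes\rho_A.
\end{align*}
The map $\Delta$ annihilates $\pi\otimes\pi$. Each of $\rho_A\otimes\pi$ and $\pi\otimes\rho_A$ is an average of unitary conjugates of $K$, so $\|K'\|_p\le3\|K\|_p$.
\end{proof}

\subsection{Norm Bounds for the State and the Map}
\label{norms}

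The trace norm of $K$ is controlled by the partial transpose of the state, that is, by its logarithmic negativity~\cite{VW}.

\begin{lemma}\label{state}
Let $\xi_{AE}\in\cS_\le$, $K=K(\xi|\xi_E)$ and $c=c(\xi|\xi_E)$. Then
\begin{align*}
\|K\|_1\le\|\xi^{\mathsf T_E}\|_1\le\sqrt{dc}\qquad\text{and}\qquad\|K\|_{4/3}\le\sqrt c .
\end{align*}
\end{lemma}
\begin{proof}
Put $\sigma=\xi_E$, take transposes in its eigenbasis, and define
\begin{align*}
\cM(X):=\tr_E[\sigma^{-1/2}X\sigma^{-1/2}\,\xi].
\end{align*}
Then $\cM(\proj xy)=\xi_{yx}/\sqrt{\sigma_x\sigma_y}$, so $K=(\cI\otimes\cM)(\xi)$. The map $X\mapsto\cM(X^{\mathsf T})$ preserves the trace, and its unnormalized Choi matrix is $\sigma^{-1/2}\xi\sigma^{-1/2}\ge0$. It is therefore a channel, and it takes $\xi^{\mathsf T_E}$ to $K$. Hence $\|K\|_1\le\|\xi^{\mathsf T_E}\|_1$. Partial transposition preserves the 2-norm, so \eqref{hoelder} with $\lambda=\id\otimes\sigma$ gives $\|\xi^{\mathsf T_E}\|_1\le\sqrt{dc}$.

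For the last claim, restrict $A$ to the support of $\tau:=\xi_A=\cM(\sigma)$. Let $\cC(X):=\cM(\sigma^{1/4}X\sigma^{1/4})$ and $\cW(X):=\tau^{-1/8}X\tau^{-1/8}$. In an orthonormal Hermitian basis $\{X_i\}$ on $E$ we have $\tilde\xi=\sum_i\cC(X_i)\otimes X_i$. Consequently $K=\sum_i\cC(X_i)\otimes\cC(X_i)$ and $\|\cC\|_{\rm HS}^2=c$. H\"older's inequality with $\frac34=\frac18+\frac12+\frac18$, together with $\|(\tau\otimes\tau)^{1/8}\|_8\le1$, gives
\begin{align*}
\|K\|_{4/3}\le\|(\cW\otimes\cW)(K)\|_2=\|\cC^\dagger\cW^2\cC\|_{\rm HS}\le\sqrt c\;\|\cW^2\cC\|_{\rm op}.
\end{align*}
It remains to see that $\|\cW^2\cC\|_{\rm op}\le1$, a fact familiar from quantum maximal correlation~\cite{Beigi}. Indeed, $(\cW^2\cC)^\dagger\cW^2\cC$ is similar to the map
\begin{align*}
X\mapsto\cM^\dagger\big(\tau^{-1/2}\cM(\sigma^{1/2}X\sigma^{1/2})\,\tau^{-1/2}\big),
\end{align*}
which is positive and unital. Its eigenvalues are thus at most one.
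\end{proof}

For $N$ we have two bounds, which suit different choices of $\sigma$.

\begin{lemma}\label{map}
Let $N$ be given by \eqref{defN}.
\begin{enumerate}
\item[(i)] If $\omega_B\le\lambda\sigma$, then $\|N\|_\infty\le\lambda\kappa d$ and $\|N\|_2^2\le\lambda\kappa d^3\,c(\omega|\sigma)$.
\item[(ii)] If $\omega_{A'B}\le\lambda\,\id\otimes\sigma$, then $\|N\|_\infty\le\lambda\kappa d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The completely positive map $\cR:=\tilde\cT^\dagger\tilde\cT$ satisfies
\begin{align*}
\cR(\id)=d\,\cT^\dagger(\sigma^{-1/2}\omega_B\sigma^{-1/2})\le\lambda\kappa d\,\id .
\end{align*}
We have $N=(\cR\otimes\cI)(\cF_A)$, because both sides have trace $\tr[\tilde\cT(X)\tilde\cT(X')]$ against $X\otimes X'$. The first bound now follows from $-\id\le\cF_A\le\id$. On Hilbert-Schmidt space, $\cR$ is positive semidefinite, its eigenvalues are at most $\lambda\kappa d$, and its trace is $\|\tilde\cT\|_{\rm HS}^2=d^2c(\omega|\sigma)$. Since $\|N\|_2=\|\cR\|_{\rm HS}$, this proves the second bound.

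(ii) We split the weights in $K(\omega|\sigma)$ asymmetrically. Let
\begin{align*}
w_{xy}:=\frac{\sqrt{\sigma_x/\sigma_y}}{\sigma_x+\sigma_y},\qquad\text{so that}\qquad w_{xy}+w_{yx}=\frac1{\sqrt{\sigma_x\sigma_y}},\qquad w_{xy}\le\frac1{2\sigma_y}.
\end{align*}
Then $K(\omega|\sigma)=K_1+K_1^\dagger$ with $K_1=\sum_{x,y}w_{xy}\,\omega_{xy}\otimes\omega_{xy}^\dagger$. We use the Cauchy--Schwarz inequality $\|\sum_iS_iT_i\|_\infty^2\le\|\sum_iS_iS_i^\dagger\|_\infty\|\sum_iT_i^\dagger T_i\|_\infty$ with $S_{xy}=\sqrt{w_{xy}}\,\omega_{xy}\otimes\id$ and $T_{xy}=\sqrt{w_{xy}}\,\id\otimes\omega_{xy}^\dagger$. The two factors on the right coincide, and we obtain
\begin{align*}
\|K_1\|_\infty\le\Big\|\sum_{x,y}w_{xy}\,\omega_{xy}\omega_{xy}^\dagger\Big\|_\infty\le\frac12\big\|\tr_B[\omega\sigma^{-1}\omega]\big\|_\infty.
\end{align*}
The hypothesis gives $\|\omega^{1/2}\sigma^{-1}\omega^{1/2}\|_\infty=\|\sigma^{-1/2}\omega\sigma^{-1/2}\|_\infty\le\lambda$, hence $\omega\sigma^{-1}\omega\le\lambda\omega$. Therefore $\|N\|_\infty\le2d^2\|K_1\|_\infty\le d^2\lambda\|\omega_{A'}\|_\infty=\lambda\kappa d$.
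\end{proof}

\subsection{Proofs of the Decoupling Bounds}
\label{proofs}

In this subsection, $\tau_B\in\cS_=$ denotes a state with $\omega\le b\,\id\otimes\tau$.

\begin{proof}[Proof of Theorem~\ref{main}]
Multiplying $\rho$ by $t\le1$ multiplies $e(U)$ and $a$ by $t$. We may therefore assume that $\tr\rho=1$. Lemmas~\ref{pairing} and~\ref{state} give
\begin{align}
\E_\cD\,e(U)^2\le a\,c(\omega|\sigma)+3\delta\,\|\rho^{\mathsf T_R}\|_1\|N\|_\infty,\qquad\|\rho^{\mathsf T_R}\|_1\le\sqrt{da}.\label{refined}
\end{align}
Choose $\sigma=\omega_B$ if $b\ge1$ and $\sigma=\tau$ if $b<1$. In both cases $c(\omega|\sigma)\le b$ by \eqref{coll}. The two parts of Lemma~\ref{map} give $\|N\|_\infty\le\kappa d\min\{1,b\}$, which proves \eqref{mainbound}. A normalized state has $da\ge1$, so $\sqrt{da}\le da$. Inequality \eqref{mult} then follows from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
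Settings (a) and (b) follow from \eqref{mainbound} and $\min\{1,b\}\le\sqrt b$.

(c) The adjoint $\Delta^\dagger$ is the deviation from $\cG_H$ of the inverse ensemble, so here $\Delta^\dagger=\Delta$. Thus $\Delta$ has norm at most $\delta$ with respect to both $\|\cdot\|_1$ and $\|\cdot\|_\infty$. By Riesz--Thorin interpolation for Schatten norms, the same holds for $\|\cdot\|_{4/3}$. Take $\sigma=(\omega_B+\tau)/2$. Then $\omega_B\le2\sigma$ and $\omega\le2b\,\id\otimes\sigma$, so $c(\omega|\sigma)\le2b$. Lemma~\ref{map} yields $\|N\|_\infty\le2d\min\{1,b\}\le 2d\sqrt b$ and $\|N\|_2^2\le4d^3b$. Hence $\|N\|_4^4\le\|N\|_\infty^2\|N\|_2^2\le16d^5b^2$, and by Lemma~\ref{state},
\begin{align*}
\tr[N\Delta(K')]\le\delta\,\|N\|_4\|K'\|_{4/3}\le6\,\delta\,d^{5/4}\sqrt{ab}.
\end{align*}

(d) If $\cT$ keeps a subsystem $B$ of $A$, then $b=d_B^2/d$. With $\sigma=\omega_B=\pi_B$ we have $N=d_B\,\cF_B\otimes\id$, so $\|N\|_\infty=d_B=\sqrt{db}$. Insert this into \eqref{refined}.

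(e) For $X\ge0$ we have $-\delta\cG_H(X)\le\Delta(X)\le\delta\cG_H(X)$ and $\|\cG_H(X)\|_\infty\le\tr X/d_-\le4\tr X/d^2$. Splitting $N$ and $K'$ into positive and negative parts gives
\begin{align*}
\tr[N\Delta(K')]\le\delta\tr\big[|N|\,\cG_H(|K'|)\big]\le\frac{4\delta}{d^2}\|N\|_1\|K'\|_1.
\end{align*}
Take $\sigma=\omega_B$ and apply Lemma~\ref{state} to both $\rho$ and $\omega$. This gives $\|K'\|_1\le3\sqrt{da}$ and $\|N\|_1\le d^2\sqrt{db}$, so the right-hand side is at most $12\delta d\sqrt{ab}$.
\end{proof}

\subsection{A Smoothed Decoupling Formula}
\label{smooth}

Smoothing $\omega$ could increase $\kappa$. We prevent this by correcting its marginal on $A'$, in the spirit of partially smoothed entropies~\cite{ABJT}. The same step removes the dimension factor from the term $8d\delta\eps$ in \cite[Theorem 3]{SDTR}, at the cost of a term of order $\sqrt\delta$.

\begin{theorem}[Smoothed decoupling formula]\label{smoothed}
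Let $\rho_{AR}\in\cS_=$, let $\cT$ be a channel, and let $\cD$ be a $\delta$-approximate two-design. For $0\le\eps<1$, let $a_\eps$ and $b_\eps$ be defined as in \eqref{abmu} with $\Hmin^\eps$ in place of $\Hmin$. Then
\begin{align*}
\E_\cD\,e(U)\le\Big(a_\eps b_\eps+3\delta d^{3/2}\sqrt{a_\eps}\,\min\{1,b_\eps\}\Big)^{1/2}+16\eps+4\sqrt\delta .
\end{align*}
\end{theorem}
\begin{proof}
Let $\hat\rho$ and $\hat\omega$ attain the smooth entropies. By Uhlmann's theorem there are purifications on $A'BC$ with $\|\ket\omega-\ket{\hat\omega}\|^2\le2-2F(\omega,\hat\omega)\le2\eps^2$. Let $p_i$ be the eigenvalues of $\hat\omega_{A'}$. Let $G$ be the operator on $A'$ with the same eigenvectors and with eigenvalues $\min\{1,(dp_i)^{-1/2}\}$, and put $\ket{\omega'}=G\ket{\hat\omega}$. Then $\omega'_{A'}\le\pi$, and $\Hmin(A'|B)_{\omega'}\ge\Hmin(A'|B)_{\hat\omega}$ because $0\le G\le\id$. Monotonicity of the fidelity gives
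\begin{align*}
\|\ket{\hat\omega}-\ket{\omega'}\|^2\le\sum_i\big(\sqrt{p_i}-d^{-1/2}\big)^2\le2-2F(\hat\omega_{A'},\pi)\le2\eps^2 .
\end{align*}

Write $\ket\omega=V\ket\Phi$ and $\ket{\omega'}=V'\ket\Phi$ with operators $V,V'$ from $A$ to $BC$. Both are contractions. They are Stinespring operators of $\cT$ and of the map $\cT'$ represented by $\omega'_{A'B}$. The operator $M=(V-V')^\dagger(V-V')$ satisfies $\|M\|_\infty\le4$ and $\tr[M\pi]\le8\eps^2$. By purifying $\zeta_{AR}\in\cS_\le$ we see that
\begin{align*}
\|\cT(\zeta)-\cT'(\zeta)\|_1\le2\sqrt{\tr[M\zeta_A]} .
\end{align*}
The choice $\zeta=\pi$ gives $\|\omega_B-\omega'_B\|_1\le2\sqrt8\,\eps$. Applying the design property to $\hat\rho_A\otimes\pi$ shows that $\E_\cD\tr[MU\hat\rho_AU^\dagger]\le8\eps^2+4\delta$. Hence
\begin{align*}
\E_\cD\|(\cT-\cT')(U\hat\rho U^\dagger)\|_1\le2\sqrt8\,\eps+4\sqrt\delta .
\end{align*}
Replacing $\rho$ by $\hat\rho$ changes $e(U)$ by at most $4\eps$. Replacing $\cT$ by $\cT'$ afterwards changes its mean by at most $4\sqrt8\,\eps+4\sqrt\delta$. Since $4+4\sqrt8<16$, the claim follows from Theorem~\ref{main} applied to $\hat\rho$ and $\cT'$, for which $\kappa\le1$.
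\end{proof}

Together with the asymptotic equipartition property, this gives the following statement.

\begin{corollary}
Consider $\rho^{\otimes N}$ and the channel $\cT^{\otimes N}$, with a $2^{-rN}$-approximate two-design on $A^N$. The mean decoupling error tends to zero as $N\to\infty$ provided that $H(A|R)_\rho+H(A'|B)_\omega>0$ and
\begin{align*}
r>\tfrac32\log d-\tfrac12H(A|R)_\rho-\max\{0,H(A'|B)_\omega\}.
\end{align*}
\end{corollary}

\section{Optimality of the Bounds}
\label{lower}

In this section $A$ consists of $n\ge2$ qubits, so $d=2^n$. Let $\mathrm{Err}(\delta,h_1,h_2)$ be the supremum of $\E_\cD\,e(U)$ over all $\delta$-approximate two-designs, all states with $\Hmin(A|R)_\rho\ge h_1$, and all channels with $\Hmin(A'|B)_\omega\ge h_2$.

\begin{theorem}[Worst-case decoupling error]\label{exact}
Let $\delta\ge0$, let $h_1,h_2$ be integers in $[-n,n-2]$, and put
\begin{align*}
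\eta:=2^{-h_1-h_2}+\delta\,d^{3/2}\,2^{-h_1/2}\min\{1,2^{-h_2}\}.
\end{align*}
Then
\begin{align*}
\tfrac1{34}\min\{1,\sqrt\eta\}\le\mathrm{Err}(\delta,h_1,h_2)\le2\min\{1,\sqrt\eta\}.
\end{align*}
\end{theorem}

\begin{theorem}[Necessary precision]\label{thresholds}
Let $d=16^t$ and $\mu=4^{-g}$ with integers $0\le g<t$. In each of the settings (a)--(e), with $\gamma$ as in Theorem~\ref{five}, there are a state and a map with $ab=\mu$, and a design with error
\begin{align*}
\delta\le70\,d^{-\gamma}\mu^{-1/2},
\end{align*}
for which $\E_\cD\,e(U)\ge\frac14$.
\end{theorem}

Theorems~\ref{five} and~\ref{thresholds} justify the table in Section~\ref{intro}. If $\delta d^\gamma$ stays bounded, then $\mu\to0$ forces the error to zero. If $\delta d^\gamma\to\infty$ along the dimensions $16^t$, we may let $g$ grow slowly. This gives examples with $\mu\to0$ whose error stays at least $\frac14$.

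We first compute the second moments of a family of ensembles, then use the family to build counterexamples, and finally show that the Haar term in $\eta$ is also needed.

\subsection{Conditioned Haar Measures}

By a \emph{reflection} we mean a traceless Hermitian unitary. Let $P$ and $Y$ be independent random reflections. Given $P$ and $Y$, choose $U_0$ with $U_0PU_0^\dagger=Y$, and draw $V$ from the Haar measure on the group $\{V:VPV^\dagger=\pm P\}$. We denote the law of $U=U_0V$ by $\cD(P,Y)$. By construction, $UPU^\dagger=\pm Y$. Define
\begin{align*}
z_s:=\frac s{d+s},\qquad\alpha_s:=\Pi_s\big(\E\,P\otimes P-z_s\big),\qquad\beta_s:=\Pi_s\big(\E\,Y\otimes Y-z_s\big).
\end{align*}

\begin{lemma}\label{moments}
The ensemble $\cD(P,Y)$ satisfies
\begin{align*}
\|\Delta\|_\diamond\le\frac3{d^2}\sum_s\|\alpha_s\|_\infty\|\beta_s\|_1,\qquad\|\Delta^\dagger\|_\diamond\le\frac3{d^2}\sum_s\|\alpha_s\|_1\|\beta_s\|_\infty,
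\end{align*}
and its relative error is at most $\frac98\max_s\|\alpha_s\|_\infty\|\beta_s\|_\infty$.
\end{lemma}
\begin{proof}
Averaging over $V$ is the orthogonal projection onto the commutant of the operators $V\otimes V$. Let $E_\pm$ be the eigenprojectors of $P$. For the subgroup that commutes with $P$, Schur--Weyl duality shows that the commutant is spanned by the operators $E_x\otimes E_y$ and $(E_x\otimes E_y)\cF$. The remaining group elements exchange $E_+$ and $E_-$. The commutant is therefore spanned by $\id$, $\cF$, $P\otimes P$ and $(P\otimes P)\cF$.

Since $\tr[\Pi_s(P\otimes P)]=sd/2=z_sd_s$, the four operators $\Pi_s$ and $\Pi_s(P\otimes P-z_s)$ form an orthogonal basis of it. The latter two have squared 2-norm
\begin{align*}
\nu_s=d_s(1-z_s^2)=\frac{d^2(d+2s)}{2(d+s)}\ge\frac{d^2}3 .
\end{align*}
Conjugation by $U_0^{\otimes2}$ replaces $P$ by $Y$. Averaging over the independent pair $(P,Y)$, we find
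\begin{align*}
\Delta(X)=\sum_s\nu_s^{-1}\tr[\alpha_sX]\,\beta_s .
\end{align*}
This gives both diamond norm bounds. The unnormalized Choi matrices of $\cG_H$ and $\Delta$ are $\sum_s\Pi_s\otimes\Pi_s/d_s$ and $\sum_s\alpha_s^{\mathsf T}\otimes\beta_s/\nu_s$. As $d_s/\nu_s\le\frac98$ for $d\ge4$, the last claim follows.
\end{proof}

\subsection{Designs That Fail to Decouple}

For $1\le k\le n$, let $\rho^{(k)}$ be the state in which the first $k$ qubits are maximally entangled with $R$ and the others are completely mixed. For $1\le j+m\le n$, let $\cT_{j,m}$ be the channel that measures the first $j$ qubits in the computational basis, keeps the next $m$ qubits, and discards the rest. Its output consists of $j+m$ qubits, the first $j$ of which record the outcome. The entropies are
\begin{align*}
\Hmin(A|R)_{\rho^{(k)}}=n-2k,\qquad\Hmin(A'|B)_\omega=n-j-2m .
\end{align*}

Pauli operators are taken to be tensor products of $\id$ and the three Pauli matrices. On $k$ qubits they satisfy $\sum_PP\otimes P=2^k\cF$. A uniformly random non-identity Pauli operator $P$ on $k$ qubits therefore has
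\begin{align}
\E\,P\otimes P=\frac{2^k\cF-\id}{4^k-1},\qquad\|\E\,P\otimes P\|_\infty\le2\cdot2^{-k}.\label{pauli}
\end{align}

\begin{proposition}\label{channelex}
For $\rho=\rho^{(k)}$, $\cT=\cT_{j,m}$ and any $\theta\in[0,\pi/2]$, there is an ensemble with
\begin{align*}
\E\,e(U)\ge\tfrac12\sin\theta,\qquad\|\Delta\|_\diamond\le40\cdot2^{-k-j-m}\sin^2\theta,
\end{align*}
and with relative error at most $15\cdot2^{-k-m}\sin^2\theta$.
\end{proposition}
\begin{proof}
Let $P$ be a uniformly random non-identity Pauli operator on the first $k$ qubits. By \eqref{pauli} and $|z_s|\le2/d$ we have $\|\alpha_s\|_\infty\le4\cdot2^{-k}$.

Let $L$ be the set of non-identity Pauli operators that are diagonal on the measured qubits and trivial on the discarded ones. These are observables that survive the channel: $\cT^\dagger(Q)=Q$ for $Q\in L$. Draw $Q$ uniformly from $L$ and $Q'$ uniformly from all non-identity Pauli operators on $A$. With a uniformly random sign, put
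\begin{align*}
Y:=\begin{cases}\cos\theta\;Q'\pm\sin\theta\;Q&\text{if $Q$ and $Q'$ anticommute,}\\ Q'&\text{otherwise.}\end{cases}
\end{align*}
This is a reflection, and we take the ensemble $\cD(P,Y)$.

\emph{Decoupling error.} We test the output with the observable $Q_B\otimes P_R^{\mathsf T}$, which has norm one and vanishing expectation in $\omega_B\otimes\rho_R$. Since $\tr_R[P_R^{\mathsf T}\rho]=P/d$,
\begin{align*}
e(U)\ge\frac{|\tr[QUPU^\dagger]|}d=\frac{|\tr[QY]|}d .
\end{align*}
The right-hand side equals $\sin\theta$ when $Q$ and $Q'$ anticommute. This event has probability $d^2/(2(d^2-1))>\frac12$.

\emph{Design error.} Let $\bar Z=\E\,Q\otimes Q$. For fixed $Q$, the sum of $Q'\otimes Q'$ over the $d^2/2$ Pauli operators that anticommute with $Q$ is $\frac d2(\id-Q\otimes Q)\cF$. The random sign removes the cross terms in $Y\otimes Y$, so
\begin{align*}
\E\,Y\otimes Y=\frac{d\cF-\id}{d^2-1}+\frac{\sin^2\theta}{d^2-1}\Big(\frac{d^2}2\bar Z-\frac d2(\id-\bar Z)\cF\Big).
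\end{align*}
On the range of $\Pi_s$ the first term equals $z_s$. Hence
\begin{align*}
\beta_s=\frac{d\sin^2\theta}{2(d-s)}\,\Pi_s(\bar Z-z_s),\qquad\frac d{2(d-s)}\le\frac23 .
\end{align*}
Next,
\begin{align*}
\id+\sum_{Q\in L}Q\otimes Q=2^{j+m}\sum_{x\in\{0,1\}^j}\proj{xx}{xx}\otimes\cF_m\otimes\id,
\end{align*}
where $\cF_m$ swaps the two copies of the kept qubits. This operator has norm $2^{j+m}$ and trace norm $2^md^2$. As $|L|\ge2^{j+2m-1}$, we get $\|\bar Z\|_\infty\le3\cdot2^{-m}$ and $\|\bar Z\|_1\le4d^2\,2^{-j-m}$. Using that $\bar Z$ commutes with $\cF$ and that $\|z_s\Pi_s\|_1=d/2$, we conclude
\begin{align}
\sum_s\|\beta_s\|_1\le\tfrac{10}3\,d^2\,2^{-j-m}\sin^2\theta,\qquad\|\beta_s\|_\infty\le\tfrac{10}3\,2^{-m}\sin^2\theta.\label{beta}
\end{align}
Lemma~\ref{moments} now gives both bounds.
\end{proof}

An inverse-closed example needs $\Delta^\dagger$ to be small as well. We achieve this with a state whose marginal on $A$ has rank $\sqrt d$.

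\begin{proposition}\label{inverseex}
Let $n=2l$ with $l\ge2$, let $1\le k\le l$, and let $\cT=\cT_{n,0}$. There are a state with $\Hmin(A|R)=l-2k$ and an inverse-closed ensemble such that $\|\Delta\|_\diamond\le70/(2^kd)$ and $\E\,e(U)\ge\frac14$.
\end{proposition}
\begin{proof}
Take the state $\rho^{(k)}$ on the first $l$ qubits, and set the other $l$ qubits to $\ket0$. The support $\cH_0$ of $\rho_A$ has dimension $r=\sqrt d$, and its complement $\cH_1$ has dimension $d'=d-r$. Let $P$ be a uniformly random non-identity Pauli operator on the first $k$ qubits, acting on $\cH_0$. Let $P'$ be an independent Haar-random reflection on $\cH_1$. Then $\E P'=0$ and $\E\,P'\otimes P'=(d'\cF-\id)/(d'^2-1)$. Put $\hat P=P\oplus P'$, and consider $\cD(\hat P,Y)$ with $Y$ as in Proposition~\ref{channelex} for $\theta=\pi/2$.

The operator $\alpha_s$ is block diagonal with respect to $\cH_0\otimes\cH_0$, the sum of the two mixed products, and $\cH_1\otimes\cH_1$. On these blocks its norm is at most
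\begin{align*}
4\cdot2^{-k},\qquad\frac1{d-1},\qquad\Big|\frac1{d'+s}-\frac1{d+s}\Big|=\frac r{(d'+s)(d+s)},
\end{align*}
respectively. Thus $\|\alpha_s\|_\infty\le4\cdot2^{-k}$. The ranks of $\Pi_s$ on the three blocks are $r(r+s)/2$, $rd'$ and $d'(d'+s)/2$, so
\begin{align*}
\sum_s\|\alpha_s\|_1\le4r^2\,2^{-k}+2r+r\le7d\,2^{-k}.
\end{align*}
Lemma~\ref{moments} and \eqref{beta} give $\|\Delta\|_\diamond\le40/(2^kd)$ and $\|\Delta^\dagger\|_\diamond\le70/(2^kd)$.

With probability more than $\frac12$ we have $Y=\pm Q$, and then $U^\dagger QU=\pm\hat P$. Since $\tr_R[P_R^{\mathsf T}\rho]=(P\oplus0)/r$, the same test as before gives $e(U)\ge1$ on this event. The equal mixture of the ensemble and its inverse therefore has the stated properties.
\end{proof}

If the map need not preserve the trace, it suffices to bias a single row of $U$.

\begin{proposition}\label{cpex}
Let $\rho=\rho^{(k)}$ and $\cT(X)=d\bra0X\ket0$, so that $\tr\omega=1$ and $b=1$. There is an ensemble with $\|\Delta\|_\diamond\le42/(2^kd^2)$ for which $e(U)\ge1$ always.
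\end{proposition}
\begin{proof}
Draw $P$ as in Proposition~\ref{channelex}, choose one of its two eigenspaces at random, and let $\ket\psi$ be a uniformly random unit vector in it. Draw $U$ from the Haar measure conditioned on $U\ket\psi\propto\ket0$. Testing with $P_R^{\mathsf T}$ gives $e(U)\ge|\bra\psi P\ket\psi|=1$.

Write $\psi=\proj\psi\psi$. Its mean is $\pi$, as for a uniformly random vector in $A$, and
\begin{align*}
\E\,\psi\otimes\psi-\frac{\id+\cF}{d(d+1)}=\frac{\id+\cF}{d(d+2)}\Big(\E\,P\otimes P-\frac1{d+1}\Big).
\end{align*}
By \eqref{pauli}, this operator has norm at most $6/(2^kd^2)$.

Given $\psi$, the law of $U$ is invariant under left multiplication by unitaries that commute with $p=\proj00$. With $q=\id-p$, the commutant of their tensor squares has the orthogonal basis
\begin{align*}
p\otimes p,\quad p\otimes q,\quad q\otimes p,\quad(p\otimes q)\cF,\quad(q\otimes p)\cF,\quad(q\otimes q)\Pi_\pm .
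\end{align*}
Call these seven partial isometries $S_i(p)$. They satisfy $\|S_i\|_1=\|S_i\|_2^2$, and
\begin{align*}
\cG_\cD(X)=\sum_{i=1}^7\tr\big[\E\,S_i(\psi)^\dagger X\big]\,\frac{S_i(p)}{\|S_i(p)\|_2^2}.
\end{align*}
The same formula with a uniformly random $\psi$ gives $\cG_H$. Each $S_i(\psi)$ is $\pm\psi\otimes\psi$ times a fixed contraction, plus terms of degree at most one in $\psi$. Hence each of the seven terms contributes at most $6/(2^kd^2)$ to $\|\Delta\|_\diamond$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thresholds}]
Here $n=4t$. In setting (c), use Proposition~\ref{inverseex} with $k=t-g$, so that $2^k=d^{1/4}\sqrt\mu$. In the other settings take $k=2t-g$, so that $2^k=\sqrt{d\mu}$. For (a), use Proposition~\ref{cpex}. For (b), use Proposition~\ref{channelex} with $\theta=\pi/2$ and $(j,m)=(n,0)$. For (d) and (e), use it with $\theta=\pi/2$ and $(j,m)=(0,n/2)$. In every case $a=\mu$ and $b=1$, and the stated bound on $\delta$ follows by substitution.
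\end{proof}

\begin{remark}\label{multsharp}
Take $k=1$, so that $a=4/d$. For $\delta\le20/d$, Proposition~\ref{channelex} with $(j,m)=(n,0)$ and $\sin^2\theta=\delta d/20$ gives a channel and a $\delta$-approximate two-design with $(\E\,e)^2\ge\delta d^2\mu/320$. For $\delta=21/d^2$, Proposition~\ref{cpex} gives a completely positive map with $(\E\,e)^2\ge\delta d^3\mu/84$. Both exponents in \eqref{mult} are thus optimal. In particular, $\delta=O(d^{-2})$ is exactly the precision at which all designs attain the Haar bound for channels up to a constant.
\end{remark}

\subsection{The Worst-Case Error}

The last ingredient is a lower bound for the Haar measure, which we obtain by the standard fourth-moment method.

\begin{lemma}\label{haarlower}
Let $\Pi$ be a projector of rank $r\le d/2$. Put $D=2^m$ and $M=2^{n-j-m}r$, and suppose that $D\le M$. For Haar-distributed $U$,
\begin{align*}
\E\,\|\cT_{j,m}(U\Pi U^\dagger/r)-\pi_B\|_1\ge\tfrac1{24}\sqrt{D/M}.
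\end{align*}
\end{lemma}
\begin{proof}
The $2^j$ diagonal blocks of the output are identically distributed. The left-hand side therefore equals $\E\|X\|_1$, where $X=2^j\bra0\cT_{j,m}(U\Pi U^\dagger/r)\ket0-\id/D$ is a $D\times D$ matrix. Applying \eqref{haar2} to the map $2^j\bra0\cT_{j,m}(\cdot)\ket0$ gives
\begin{align*}
\E\tr X^2\ge\Big(\frac1r-\frac1d\Big)\Big(\frac1{2^{n-j-m}}-\frac1{dD}\Big)\ge\frac1{4M}.
\end{align*}
Let $G$ be a $d\times r$ matrix of independent complex Gaussians of variance $1/d$. In the polar decomposition $G=V|G|$, the isometry $V$ is Haar-distributed and independent of $|G|$. Thus $\E[GG^\dagger\,|\,V]=VV^\dagger$, which is distributed as $U\Pi U^\dagger$. By Jensen's inequality, replacing $U\Pi U^\dagger$ by $GG^\dagger$ can only increase $\E\tr X^4$. This replacement turns $X$ into $(W-M)/(DM)$, where $W=HH^\dagger$ for a standard complex Gaussian matrix $H$ of size $D\times M$. The Wishart moments $\E\tr W^i/(DM)$ for $i=1,\dots,4$ are~\cite{HT}
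\begin{align*}
1,\quad D+M,\quad D^2+3DM+M^2+1,\quad D^3+6D^2M+6DM^2+M^3+5D+5M .
\end{align*}
They give $\E\tr(W-M)^4=DM(D^3+2D^2M+5D+M)\le9D^3M^2$, so $\E\tr X^4\le9/(DM^2)$. H\"older's inequality then yields
\begin{align*}
\E\|X\|_1\ge\frac{(\E\tr X^2)^{3/2}}{(\E\tr X^4)^{1/2}}\ge\frac1{24}\sqrt{D/M}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The upper bound follows from Theorem~\ref{main} and $e(U)\le2$. For the lower bound, let $\eta_1$ and $\eta_2$ be the two terms of $\eta$. For an integer $h\in[-n,n-2]$, let $\cT^{[h]}$ be $\cT_{n-h,0}$ if $h\ge0$ and $\cT_{n+h,-h}$ if $h<0$. This channel has $\Hmin(A'|B)=h$ and $2^{j+m}=d\min\{1,2^{-h}\}$.

\emph{The term $\eta_2$.} Use Proposition~\ref{channelex} with $\cT^{[h_2]}$ and $k=\lfloor(n-h_1)/2\rfloor\ge1$. Then $n-2k\ge h_1$ and $2^k\ge\sqrt{d\,2^{-h_1}/2}$, so $\delta\,2^{k+j+m}\ge\eta_2/\sqrt2$. The choice $\sin^2\theta=\min\{1,\eta_2/(40\sqrt2)\}$ gives a $\delta$-approximate two-design. Hence $\mathrm{Err}\ge\frac1{16}\min\{1,\sqrt{\eta_2}\}$.

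\emph{The term $\eta_1$.} We use the Haar measure. If $h_1+h_2<0$, we raise the two entropies within $[-n,n-2]$ until their sum is zero. This can only lower $\mathrm{Err}$ and leaves $\min\{1,\eta_1\}$ unchanged. So assume $h_1+h_2\ge0$.

If $h_1\ge0$, take $R$ trivial, $\rho=\Pi/r$ with $r=2^{h_1}$, and the channel $\cT^{[h_2]}$. Lemma~\ref{haarlower} applies with $D/M=\eta_1$. If $h_1<0$, then $h_2>0$. In this case take $\rho$ to be the Choi-Jamio\l{}kowski state of $\cT^{[h_1]}$, and take the channel $\cT^{[h_2]}$, which measures projectors $\Pi_x$ of rank $r=2^{h_2}$. The outcomes are uniformly distributed, and outcome $x$ leaves $R$ in the state $\cT^{[h_1]}((U^\dagger\Pi_xU)^{\mathsf T}/r)$. The projector $(U^\dagger\Pi_xU)^{\mathsf T}$ is Haar-random, so Lemma~\ref{haarlower} applies again with $D/M=\eta_1$.

In both cases $\mathrm{Err}\ge\frac1{24}\min\{1,\sqrt{\eta_1}\}$. Since $\max\{\eta_1,\eta_2\}\ge\eta/2$ and $24\sqrt2<34$, the theorem follows.
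\end{proof}

\section{Decoupling in physical systems}
\label{phys}

We return to the model that motivated~\cite{SDTR}. The system $A$ consists of a part $S$, which is correlated with $R$, and an environment $E$, which is not. Thus $\rho_{AR}=\rho_{SR}\otimes\rho_E$, and $\cT$ traces out $E$ after the evolution. Here $a\le d_S$ and $b=d_S/d_E$. In this situation \eqref{old} requires $\delta$ to be exponentially small in the total number $n$ of qubits.

Our refined bound \eqref{refined} does not. The negativity is unaffected by the environment, so $\|\rho^{\mathsf T_R}\|_1\le d_S$ by Lemma~\ref{state} applied to $\rho_{SR}$. Moreover $\|N\|_\infty=d_S$ for $\sigma=\pi_S$. This proves the following.

\begin{corollary}
If $\rho_{AR}=\rho_{SR}\otimes\rho_E$ is a state and $\cD$ is a $\delta$-approximate two-design on $A=SE$, then
\begin{align*}
\E_\cD\big\|\tr_E(U\rho_{AR}U^\dagger)-\pi_S\otimes\rho_R\big\|_1\le d_S\sqrt{\frac1{d_E}+3\delta}\;.
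\end{align*}
\end{corollary}

The required precision is now independent of both the environment and the reference. There are one-dimensional random circuits of depth $O(\log(n/\delta))$ that form $\delta$-approximate two-designs~\cite{SHH}. These circuits therefore reach the error $d_S/\sqrt{d_E}+\epsilon$ at depth $O(\log(nd_S/\epsilon))$.

For arbitrary states and channels, exponential precision cannot be avoided. A circuit of independent gates is inverse-closed whenever its gate distribution is. Setting (c) then shows that $\delta=O(2^{-5n/4})$ guarantees decoupling whenever $\mu\to0$, whereas \eqref{old} needs $\delta=O(2^{-4n})$ for the same conclusion. By Theorem~\ref{thresholds}, no argument that uses only the design error and closure under inversion can do better. Particular circuits may still decouple much earlier, as in~\cite{BF}, but any proof of this must use further properties of the circuit.

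\begin{thebibliography}{99}

\bibitem{HOW} M.~Horodecki, J.~Oppenheim and A.~Winter. Quantum state merging and negative information. \emph{Commun. Math. Phys.} 269, 107 (2007).

\bibitem{ADHW} A.~Abeyesinghe, I.~Devetak, P.~Hayden and A.~Winter. The mother of all protocols: restructuring quantum information's family tree. \emph{Proc. R. Soc. A} 465, 2537 (2009).

\bibitem{HP} P.~Hayden and J.~Preskill. Black holes as mirrors: quantum information in random subsystems. \emph{JHEP} 09, 120 (2007).

\bibitem{Dupuis} F.~Dupuis. \emph{The decoupling approach to quantum information theory}. PhD thesis, Universit\'e de Montr\'eal. arXiv:1004.1641.

\bibitem{DBWR} F.~Dupuis, M.~Berta, J.~Wullschleger and R.~Renner. One-shot decoupling. \emph{Commun. Math. Phys.} 328, 251 (2014).

\bibitem{HL} A.~W.~Harrow and R.~A.~Low. Random quantum circuits are approximate 2-designs. \emph{Commun. Math. Phys.} 291, 257 (2009).

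\bibitem{SDTR} O.~Szehr, F.~Dupuis, M.~Tomamichel and R.~Renner. Decoupling with unitary approximate two-designs. \emph{New J. Phys.} 15, 053022 (2013). arXiv:1109.4348.

\bibitem{BF} W.~Brown and O.~Fawzi. Decoupling with random quantum circuits. \emph{Commun. Math. Phys.} 340, 867 (2015).

\bibitem{NHMW} Y.~Nakata, C.~Hirche, C.~Morgan and A.~Winter. Decoupling with random diagonal unitaries. \emph{Quantum} 1, 18 (2017).

\bibitem{NS} A.~Nema and P.~Sen. High probability decoupling via approximate unitary designs and efficient relative thermalisation. arXiv:2002.00247.

\bibitem{CDG} H.-C.~Cheng, F.~Dupuis and L.~Gao. Joint state-channel decoupling and one-shot quantum coding theorem. arXiv:2409.15149.

\bibitem{BCY} M.~Berta, H.-C.~Cheng and Y.~Yao. Tight any-shot quantum decoupling. arXiv:2602.17430.

\bibitem{RT} B.~Regula and M.~Tomamichel. Rethinking quantum smooth entropies: Tight one-shot analysis of quantum privacy amplification. arXiv:2603.04493.

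\bibitem{SGG} P.~Shteyner, R.~Gangwar and G.~Gour. Exact $\chi^2$ identities for quantum decoupling and convex splitting. arXiv:2612.23159.

\bibitem{SHH} T.~Schuster, J.~Haferkamp and H.-Y.~Huang. Random unitaries in extremely low depth. arXiv:2407.07754.

\bibitem{SMLBH} T.~Schuster, F.~Ma, A.~Lombardi, F.~Brand\~ao and H.-Y.~Huang. Strong random unitaries and fast scrambling. arXiv:2509.26310.

\bibitem{Renner} R.~Renner. \emph{Security of quantum key distribution}. PhD thesis, ETH Zurich (2005).

\bibitem{TCR10} M.~Tomamichel, R.~Colbeck and R.~Renner. Duality between smooth min- and max-entropies. \emph{IEEE Trans. Inf. Theory} 56, 4674 (2010).

\bibitem{TCR09} M.~Tomamichel, R.~Colbeck and R.~Renner. A fully quantum asymptotic equipartition property. \emph{IEEE Trans. Inf. Theory} 55, 5840 (2009).

\bibitem{DFW} F.~Dupuis, O.~Fawzi and S.~Wehner. Entanglement sampling and applications. arXiv:1305.1316.

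\bibitem{BHH} F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow and M.~Horodecki. Local random quantum circuits are approximate polynomial-designs. \emph{Commun. Math. Phys.} 346, 397 (2016).

\bibitem{VW} G.~Vidal and R.~F.~Werner. Computable measure of entanglement. \emph{Phys. Rev. A} 65, 032314 (2002).

\bibitem{Beigi} S.~Beigi. A new quantum data processing inequality. \emph{J. Math. Phys.} 54, 082202 (2013).

\bibitem{ABJT} A.~Anshu, M.~Berta, R.~Jain and M.~Tomamichel. Partially smoothed information measures. \emph{IEEE Trans. Inf. Theory} 66, 5022 (2020).

\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen. Random matrices with complex Gaussian entries. \emph{Expo. Math.} 21, 293 (2003).

\end{thebibliography}
\end{document}
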